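# On exceptional directions and viewpoints at the critical dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove two results on projections of sets and measures of codimension one.

Besicovitch's theorem says that a purely unrectifiable planar set of finite length has null projections in Lebesgue almost every direction. Can Lebesgue measure be replaced by any sufficiently regular measure? We show that it cannot. The theorem fails for a doubling measure which looks like Lebesgue measure at all small scales, and for the Baire-typical doubling measure. It also fails for Ahlfors regular sets of directions of every dimension $s\in(0,1)$. The same holds for radial projections with centres on a line.

The second result answers a question of Orponen. If a compactly supported measure in $\mathbb R^d$ has finite $(d-1)$-energy, then its radial projections are absolutely continuous for all centres off its support, apart from a set of zero $(d-1)$-capacity. The resulting dimension bound is sharp.

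**Contents.** 1. Introduction. 2. Proofs of Theorems 1.1 and 1.2. 3. Proof of Theorem 1.8.

## 1. Introduction

For $x\in\mathbb R^d$ and $\theta\in\mathbb R$, consider the radial and linear projections
$$\pi_x(y)=\frac{y-x}{|y-x|},\qquad P_\theta(v,u)=v+\theta u.$$
To a Borel set $K\subset\mathbb R^2$ we attach its sets of *viewpoints* and of *directions of positive projection*:
$$\operatorname{Vis}(K)=\{x:\mathcal H^1(\pi_x(K\setminus\{x\}))>0\},\qquad \operatorname{Dir}(K)=\{\theta:|P_\theta K|>0\}.$$
Here $|\cdot|$ denotes Lebesgue measure.

Much is known about the dimensions of projections. For radial projections, see [MO, O1, O2, OSW, CS]. For linear projections, the sharp exceptional set estimate is due to Ren and Wang [RW]. Recently, Cohen, Shmerkin, Wang and Zakharov [CSWZ] found that the regularity of a set of directions can make up for small size: they proved a Marstrand-type projection theorem for every *uniformly perfect* measure on the directions. This class contains all doubling measures, and all Ahlfors regular measures of positive dimension.

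Less is known when $K$ is purely $1$-unrectifiable and $0<\mathcal H^1(K)<\infty$. Call such sets *irregular*. Besicovitch [B] and Marstrand [Mar] proved, respectively, that
$$|\operatorname{Dir}(K)|=0\qquad\text{and}\qquad \dim_{\mathrm H}\operatorname{Vis}(K)\le 1$$
for irregular $K$. Marstrand's bound is sharp. He asked whether $\operatorname{Vis}(K)$ can have positive length; see also [M3, Section 6] and [O2].

This paper does not settle Marstrand's question. It settles the related question of whether regularity can replace absolute continuity, as it does in [CSWZ]. In particular, one might expect $\operatorname{Dir}(K)$ to be $\sigma$-porous. This turns out to be false in a strong sense.

### 1.1. The first main result

For $0<s<1$, let $C_s$ be the symmetric Cantor set with contraction ratio $2^{-1/s}$. It is Ahlfors $s$-regular, and so are its bi-Lipschitz images.

**Theorem 1.1 (Weak version).** *There is a compact irregular set $K\subset\mathbb R^2$ with the following property. For every $s\in(0,1)$, there is a bi-Lipschitz image $\Theta\subset[0,1]$ of $C_s$ such that $|P_\theta K|>0$ for $\mathcal H^s$ almost every $\theta\in\Theta$.*

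One can come much closer to Lebesgue measure. Identify measures on $\mathbb T=\mathbb R/\mathbb Z$ with periodic measures on $\mathbb R$. A probability measure $\sigma$ on $\mathbb T$ is *$\epsilon$-balanced* if
$$\sigma(I)\le e^\epsilon\sigma(I')$$
for all adjacent intervals $I,I'\subset\mathbb R$ of equal length. Only Lebesgue measure is $0$-balanced. Call $\sigma$ *exceptional* if some compact irregular set $K$ satisfies $|P_\theta K|>0$ for $\sigma$ almost every $\theta\in[0,1)$.

**Theorem 1.2 (Strong version).** *Let $\epsilon>0$, and let $\varphi:(0,1]\to[1,\infty)$ satisfy $\varphi(r)\to\infty$ as $r\to0$. There is an exceptional $\epsilon$-balanced measure $\sigma$ such that*

* *(a) $\sigma(I)/\sigma(I')\to1$ uniformly as the common length of the adjacent intervals $I,I'$ tends to zero;*
* *(b) $\sigma(I)\le2|I|\varphi(|I|)$ whenever $|I|\le1$.*

*Moreover, exceptional measures form a residual subset of the space of all $\epsilon$-balanced measures, equipped with the weak topology.*

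**Remark 1.3.** The difficulty lies in keeping the length of $K$ finite. Without that restriction, projections and visibility can be prescribed with great freedom, as shown by Falconer [F] and Csörnyei [Cs]. Our set has zero lower density at every point. It is therefore far from the Ahlfors regular sets in Dąbrowski's quantitative Besicovitch theorem [D].

**Example 1.4.** The simplest construction shows what has to be overcome. Cut a horizontal segment into intervals of length $\delta$, and lift every second interval by $2N\delta$. The length is unchanged. If $N\theta$ is close to an integer, the lifted intervals project almost exactly onto the holes they left. Iterating gives irregular sets with many directions of positive projection. However, the condition on $N\theta$ confines these directions to a set with large gaps, which no doubling measure can charge.

We instead use very many rows, each carrying a tiny part of the length. The rows fill the projection one after another, with the position of each row decided by a new block of digits of $\theta$. The rows are shaped so that a slight bias in each digit suffices to steer a row into the space that is still free.

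**Corollary 1.5.** *There is a compact irregular set $K'\subset\mathbb R^2$ such that $\{\theta\in[0,1]:(\theta,0)\in\operatorname{Vis}(K')\}$ has full measure for a doubling measure on $[0,1]$. In particular, this subset of $\mathbb R$ is not $\sigma$-porous. For every $s\in(0,1)$, it contains $\mathcal H^s$ almost all of an Ahlfors $s$-regular set.*

*Proof.* The proofs below give one set $K\subset[0,1]\times[0,\frac12]$ for both theorems. Let $K'$ be its image under the diffeomorphism
$$(v,u)\mapsto(X,Y)=\Big(\frac v{1-u},\frac1{1-u}\Big).$$
Since $(X-\theta)/Y=P_\theta(v,u)-\theta$, we have $(\theta,0)\in\operatorname{Vis}(K')$ if and only if $\theta\in\operatorname{Dir}(K)$. Doubling measures vanish on porous sets, by the density theorem. ∎

**Remark 1.6.** Theorem 1.2 bears on a natural approach to Marstrand's question. Suppose that $\nu$ is a measure of linear growth on $\operatorname{Vis}(K)$. Near a point $y\in K$, the radial projections resemble linear projections whose directions are distributed according to $\pi_{y\sharp}\nu$. One could try to prove that this measure is large and evenly spread, and then extend Besicovitch's theorem to such measures. Theorem 1.2 shows that even properties (a) and (b) are insufficient for the second step.

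**Question 1.7.** Is the natural measure on the middle-thirds Cantor set itself exceptional? Can $\operatorname{Dir}(K)$ contain *all* of an Ahlfors regular set of positive dimension, with $K$ irregular?

### 1.2. The second main result

Let $d\ge2$. For a compactly supported Radon measure $\mu$ on $\mathbb R^d$, write
$$I_s(\mu)=\iint\frac{d\mu(x)\,d\mu(y)}{|x-y|^s},\qquad \mathcal S(\mu)=\{x\notin\operatorname{spt}\mu:\pi_{x\sharp}\mu\not\ll\mathcal H^{d-1}\}.$$
Orponen [O2] proved that $\dim_{\mathrm H}\mathcal S(\mu)\le2(d-1)-s$ if $I_s(\mu)<\infty$ and $s>d-1$. He asked about the endpoint $s=d-1$, where his method did not give even $\dim_{\mathrm H}\mathcal S(\mu)<d$.

**Theorem 1.8.** *Let $d-1\le s<d$ and $t=2(d-1)-s$. If $I_s(\mu)<\infty$, then $\nu(\mathcal S(\mu))=0$ for every compactly supported Radon measure $\nu$ with $I_t(\nu)<\infty$. In particular,*
$$I_{d-1}(\mu)<\infty\quad\Longrightarrow\quad\dim_{\mathrm H}\mathcal S(\mu)\le d-1.$$

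The last bound is attained. The examples discussed in [O2, Section 1.2] give measures $\mu_j$ of finite $(d-1)$-energy, and bounded sets $E_j\subset\mathcal S(\mu_j)$ with $\dim_{\mathrm H}E_j>d-1-1/j$. Use similarities to move the sets $E_j\cup\operatorname{spt}\mu_j$ into disjoint closed balls converging to a point outside all of them. If $c_j>0$ decreases fast enough, then $\mu=\sum c_j\mu_j$ has finite $(d-1)$-energy, and $\mathcal S(\mu)\supset\bigcup E_j$.

### 1.3. Origins of the methods

Singular doubling measures go back to Beurling and Ahlfors [BA]. For singular measures with stronger smoothness properties, such as (a), see Carleson [C] and Kahane [Ka]. Our measure is a generalised Riesz product in that tradition. The packing in Lemma 2.3 proceeds by small random steps, in the spirit of Rödl's nibble [R]. That a majority vote can be steered by small biases is a familiar idea from collective coin flipping [BL]. The proof of Theorem 1.8 is a short variant of the argument in [O2], with convergence in $L^1$ replacing a bound in $L^p$.

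## 2. Proofs of Theorems 1.1 and 1.2

On a torus, $|\cdot|$ denotes the Haar probability measure. A probability density $p$ on $\mathbb T^m$ is *$\eta$-mild* if
$$p(y)=\prod_{i=1}^mp_i(y_1,\dots,y_i),\qquad\int p_i\,dy_i=1,\qquad|p_i-1|\le\eta.$$
In other words, each coordinate is almost uniform given the preceding ones. The first lemma provides a set whose translates can be almost avoided by mild densities.

**Lemma 2.1.** *Let $\eta,\gamma,\rho\in(0,\frac14)$ and $\Lambda\in\mathbb N$. There are a torus $\Gamma=\mathbb T^q$ and a Borel set $S\subset\Gamma$ with $|S|=\rho/\Lambda$ such that the following holds. If*
$$V=\Gamma\setminus\bigcup_{i=1}^m(S+b_i),\qquad0\le m\le\Lambda,$$
*then there is an $\eta$-mild density $w_V$, depending measurably on the points $b_i$, with*
$$\big\|w_V-\mathbf 1_V/|V|\big\|_1\le6\gamma.$$

*Proof.* Represent the coordinates in $[0,1)$, and put $X(y)=y_1+\dots+y_q$. Choose $T$ so that $S=\{X\ge T\}$ has measure $\rho/\Lambda$. Set
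$$a=\eta\gamma/\Lambda,\qquad\psi=\min\{1,a(X-T)_+\}.$$
The functions $\psi$ and $\mathbf 1_S$ agree outside $\{T\le X\le T+1/a\}$. By the central limit theorem, this set has measure at most $\gamma/\Lambda$ if $q$ is large. Consequently,
$$w(y)=\gamma+\prod_{i=1}^m\big(1-\psi(y-b_i)\big)$$
satisfies $\|w-\mathbf 1_V\|_1\le2\gamma$. Let $w_V=w/\int w$. Since $|V|\ge1-\rho$, we have $\|w_V-\mathbf 1_V/|V|\|_1\le4\gamma/|V|\le6\gamma$.

Changing one coordinate changes $w$ by at most $\Lambda a=\eta\gamma$, and $w\ge\gamma$. Both properties pass to the function $w_i$ obtained by integrating out the coordinates after the $i$th. Hence $|w_i/w_{i-1}-1|\le\eta$, and $w_V=\prod_i w_i/w_{i-1}$ is $\eta$-mild. ∎

An *$\eta$-pattern* is a finite list $(A_l,h_l)_{l=1}^L$, where the $h_l$ are distinct positive integers, and each $A_l\subset\mathbb T$ is a finite union of non-degenerate closed arcs, with
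$$|A_l|<\eta,\qquad\sum_l|A_l|<1.$$
Its *defect* is the continuous function
$$\Delta(\theta)=\Big|\mathbb T\setminus\bigcup_l(A_l+h_l\theta)\Big|.$$
For $M\in\mathbb N$, the function $\Delta(M\theta)$ is also the defect of an $\eta$-pattern.

We give two forms of the main lemma. The first is the one we apply, and it will be deduced from the second.

**Lemma 2.2.** *For every $\eta>0$, there are an $\eta$-pattern with defect $\Delta$, and a smooth positive $\eta$-balanced density $G$ on $\mathbb T$, such that $\int\Delta G<\eta$.*

**Lemma 2.3.** *For every $\eta\in(0,\frac14)$, there are $n,L\in\mathbb N$, sets $S_1,\dots,S_L\subset\mathbb T^n$, and random points $\alpha_1,\dots,\alpha_L\in\mathbb T^n$ such that*
$$|S_l|<\eta,\qquad\sum_l|S_l|<1,\qquad\mathbb E\Big|\bigcup_l(S_l+\alpha_l)\Big|>1-\eta,\tag{2.1}$$
*and $(\alpha_1,\dots,\alpha_L)\in\mathbb T^{nL}$ has an $\eta$-mild density. The sets $S_l$ can be taken to be finite unions of closed boxes, and the factors of the density can be taken smooth.*

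*Proof.* The last sentence follows from the rest by approximation, because the inequalities (2.1) are strict. Indeed, Borel sets can be approximated in measure by finite unions of boxes, and mollifying a factor $p_i$ preserves the conditions $\int p_i\,dy_i=1$ and $|p_i-1|\le\eta$.

Let $\rho<\eta/10$ be the reciprocal of an integer. Put $\Lambda=\rho^{-3}$, and choose $J$ with $(1-\rho)^J\le\rho$. Take $\Gamma$ and $S$ from Lemma 2.1 with $\gamma=\rho/J$. Our torus is $\mathbb T^n=\Gamma^J$.

We first construct an efficient random packing in $J$ stages. Afterwards we modify its law to make it mild.

*The packing.* At stage $j$ we place $L_j$ translates, called *pieces*, of
$$Q_j\times S\times\Gamma^{J-j}.$$
Here $Q_j\subset\Gamma^{j-1}$ is a cube centred at the origin, whose size is determined by
$$L_j|Q_j|=\lambda_j:=(1-\rho)^j\Lambda.$$
For $j=1$, the space $\Gamma^0$ is a point and $L_1=\lambda_1$, which is an integer. For $j\ge2$, the large integer $L_j$ will be fixed in (2.5). Every piece has measure at most $\rho/\Lambda$, and the total measure of the pieces is
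$$\sum_{j=1}^J\rho(1-\rho)^j\in\big[(1-\rho)^2,\,1-\rho\big].\tag{2.2}$$

We also construct random *free sets* $F_j\subset\Gamma^j$, and probability densities $\kappa_j$ which vanish outside $F_j$. Start with $F_0=\Gamma^0$ and $\kappa_0=1$. Given the earlier stages, choose the translation vectors $\beta_{j,1},\dots,\beta_{j,L_j}\in\Gamma^J$ independently, with density
$$(y_1,\dots,y_J)\mapsto\kappa_{j-1}(y_1,\dots,y_{j-1}).$$

A piece of stage $j$ lies *over* $y'\in\Gamma^{j-1}$ if its projection to $\Gamma^{j-1}$ contains $y'$. Let $N(y')$ be the number of such pieces. Each has a translate of $S$ as its $j$th factor. Remove from $\Gamma$ the first $\min\{N(y'),\Lambda\}$ of these translates, and call the remainder $V_j(y')$. Define
$$F_j=\{(y',y_j):y'\in F_{j-1},\ y_j\in V_j(y')\},\qquad\kappa_j(y',y_j)=\kappa_{j-1}(y')\frac{\mathbf 1_{V_j(y')}(y_j)}{|V_j(y')|}.\tag{2.3}$$
Since $|V_j(y')|\ge1-\rho$, we always have $\kappa_j\le(1-\rho)^{-j}$. Every point outside $F_J$ belongs to a piece, so it suffices to estimate $|F_J|$.

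Condition on the first $j-1$ stages. The variable $N=N(y')$ is binomial, with mean
$$\overline N(y')=L_j\int_{y'-Q_j}\kappa_{j-1}\le\lambda_j(1-\rho)^{1-j}=(1-\rho)\Lambda.$$
Let $N'$ be binomial with the same success probability and one trial fewer. Chebyshev's inequality gives $\mathbb P(N'\ge\Lambda)\le\Lambda/(\rho\Lambda)^2=\rho$. Hence
$$\mathbb E\min\{N,\Lambda\}\ge\mathbb E[N\mathbf 1_{N\le\Lambda}]=\overline N\,\mathbb P(N'\le\Lambda-1)\ge(1-\rho)\overline N.$$
The $j$th components of the translation vectors are uniform, and independent of each other and of the earlier components. A union of $m\le\Lambda$ independent uniform translates of $S$ has expected measure $1-(1-|S|)^m\ge(1-\rho)m|S|$. Therefore
$$\mathbb E\big[1-|V_j(y')|\big]\ge(1-\rho)^2|S|\,\overline N(y').\tag{2.4}$$

Now $\overline N/\lambda_j$ is the convolution of $\kappa_{j-1}$ with $\mathbf 1_{Q_j}/|Q_j|$. It converges to $\kappa_{j-1}$ in $L^1$ as $L_j\to\infty$. The earlier stages do not depend on $L_j$, so bounded convergence allows us to fix a deterministic $L_j$ such that the unconditional expectation satisfies
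$$\mathbb E\int_{F_{j-1}}\overline N\ge(1-\rho)\lambda_j.\tag{2.5}$$
For $j=1$ this holds automatically. Integrating (2.4) over $F_{j-1}$ and using (2.5), we obtain
$$\mathbb E\big[|F_{j-1}|-|F_j|\big]\ge(1-\rho)^3\rho(1-\rho)^j.$$
By (2.2), the union of the pieces has expected measure at least $(1-\rho)^5\ge1-5\rho$.

*Making the law mild.* In the product (2.3), replace every conditional density $\mathbf 1_V/|V|$ by the density $w_V$ from Lemma 2.1. This gives $\eta$-mild densities $\widetilde\kappa_j$. Replacing the factors one at a time shows that
$$\|\widetilde\kappa_j-\kappa_j\|_1\le6J\gamma=6\rho.$$
Run the process again, this time choosing pairs $(\alpha_{j,l},\beta_{j,l})$ at stage $j$. Given the earlier stages, these pairs are independent, and each is the maximal coupling of $\widetilde\kappa_{j-1}$ and $\kappa_{j-1}$, regarded as densities on $\Gamma^J$. Thus
$$\mathbb P(\alpha_{j,l}\ne\beta_{j,l})\le3\rho.$$
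The free sets and densities are still computed from the vectors $\beta_{j,l}$, whose joint law is unchanged. Translating the pieces by $\alpha_{j,l}$ instead of $\beta_{j,l}$ loses at most $3\rho$ in expected measure, by (2.2). The expected measure of the new union is therefore at least $1-8\rho>1-\eta$.

Finally, order the pairs $(j,l)$ lexicographically, and consider one scalar coordinate of $\alpha_{j,l}$. Condition on all earlier pairs $(\alpha,\beta)$ and on the earlier coordinates of $\alpha_{j,l}$. The conditional density lies in $[1-\eta,1+\eta]$. These bounds survive when we average out the variables $\beta$. Hence the joint density of the vectors $\alpha_{j,l}$ is $\eta$-mild. ∎

*Proof of Lemma 2.2.* We may assume that $\eta<1/2$. Apply Lemma 2.3 with $\eta/3$, obtaining sets $S_l$ and a density $p=\prod_{k=1}^mp_k$, where $m=nL$. For a large integer $D$, put
$$A_l=\{x\in\mathbb T:(Dx,\dots,D^nx)\in S_l\},\qquad h_l=D^{n(l-1)},$$
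discarding any isolated points of $A_l$. Also put
$$g_k(\theta)=p_k(D\theta,\dots,D^k\theta),\qquad g=g_1\cdots g_m.$$
Apart from finitely many $x$, the condition $x\in A_l+h_l\theta$ means that
$$(Dx,\dots,D^nx)\in S_l+(D^{n(l-1)+1}\theta,\dots,D^{nl}\theta).$$

For independent uniform $x,\theta\in\mathbb T$, the law of $(Dx,\dots,D^nx,D\theta,\dots,D^m\theta)$ tends to Haar measure as $D\to\infty$. This follows by testing against characters, since a non-zero polynomial has only finitely many roots. The function
$$(y,\alpha)\mapsto p(\alpha)\prod_l\big(1-\mathbf 1_{S_l}(y-\alpha_l)\big)$$
is bounded and continuous almost everywhere. It follows that
$$|A_l|\to|S_l|,\qquad\int g\to1,\qquad\int\Delta g\to1-\mathbb E\Big|\bigcup_l(S_l+\alpha_l)\Big|<\frac\eta3.$$
It remains to check that $G=g/\int g$ is $\eta$-balanced for large $D$. The implicit constants below depend only on the factors $p_k$.

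Let $I,I'$ be adjacent intervals of length $r$, and let $i\ge0$ be the least integer with $r>D^{-i-1/2}$. Set $g_k=1$ for $k=0$ and $k>m$. We treat separately the factors before, at, and after $i$.

If $i\ge1$, then $r\le D^{-i+1/2}$, and $\log\prod_{k<i}g_k$ is $O(D^{i-1})$-Lipschitz. Its oscillation on $I\cup I'$ is therefore $O(D^{-1/2})$. For $i=0$ the product is empty.

The factor $g_i$ takes values in $[1-\eta/3,1+\eta/3]$.

For the later factors, we claim that
$$\frac1r\int_I\prod_{k>i}g_k=1+O(D^{-1/2}),\tag{2.6}$$
and likewise for $I'$. Fix $i<k\le m$, and divide $I$ into intervals of length $D^{-k}$ and one shorter remainder. On each full interval, freeze $D\theta,\dots,D^{k-1}\theta$. This changes $g_{i+1}\cdots g_k$ by $O(1/D)$. Since $p_k$ has mean one in its last variable,
$$\Big|\int_Ig_{i+1}\cdots g_k-\int_Ig_{i+1}\cdots g_{k-1}\Big|=O(r/D+D^{-k})=O(rD^{-1/2}).$$
Summing over $k$ proves (2.6). Altogether,
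$$\frac{\int_Ig}{\int_{I'}g}\le\frac{1+\eta/3}{1-\eta/3}\big(1+O(D^{-1/2})\big)\le e^\eta$$
when $D$ is large. ∎

The next lemma converts patterns into irregular sets.

**Lemma 2.4.** *Let $\sigma$ be a probability measure on $\mathbb T$. Suppose that for every $\eta>0$ there is an $\eta$-pattern with $\int\Delta\,d\sigma\le\eta$. Then $\sigma$ is exceptional, and the set $K$ can be chosen inside $[0,1]\times[0,\frac12]$.*

*Proof.* For $k\ge1$, choose a $2^{-k}$-pattern whose defect satisfies $\int\Delta_k\,d\sigma\le2^{-k}$. Then
$$\sum_k\Delta_k(\theta)<\infty\quad\text{for }\sigma\text{ almost every }\theta.\tag{2.7}$$

We construct generations of disjoint closed rectangles, starting from $[0,1]\times[0,\frac12]$. Suppose that generation $k-1$ has been constructed. Let $(A_l,h_l)$ be the $k$th pattern, regard the $A_l$ as periodic subsets of $\mathbb R$, and choose a small $\delta=\delta_k\in(0,2^{-k})$. The children of $R=I\times[u,u+\tau]$ are the rectangles
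$$I'\times[u+\delta h_l,\ u+\delta h_l+\tau_k],$$
where $1\le l\le L$ and $I'$ is a non-degenerate component of $I\cap\delta A_l$. The height $\tau_k>0$ is chosen smaller than $\delta/3$ and all the widths $|I'|$. The children with a fixed $l$ form a *row*.

If $\delta$ is small enough, the following statements hold.

* (i) The children are disjoint and lie in their parent. Distinct rectangles of generation $k-1$ are more than $\delta$ apart.
* (ii) The children of $R$ have total width at most $|I|$, and each has width less than $\delta$.
* (iii) For every $\theta\in[0,1]$, the $P_\theta$-images of the bottom sides of the children cover the image of the bottom side of $R$, except for a set of measure at most $(\Delta_k(\theta)+2^{-k})|I|$.

Statement (i) is clear, and (ii) follows from $\sum|A_l|<1$. For (iii), let $h=\max h_l$. Suppose that $a\in I$ is more than $\delta h$ from the endpoints of $I$, and that $a\in\delta(A_l+h_l\theta)$. Then $(a-\delta h_l\theta,\ u+\delta h_l)$ lies on the bottom side of a child, and has the same image as $(a,u)$. The remaining points $a\in I$ have measure at most $\Delta_k(\theta)|I|+\delta+2\delta h$. This proves (iii).

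Let $K$ be the intersection over all generations of the union of their rectangles. By (ii), every rectangle $R$ of width $|I|$ satisfies
$$\mathcal H^1(K\cap R)\le2|I|.\tag{2.8}$$
If $R$ belongs to generation $k$, then (ii) and (iii) give
$$|P_\theta(K\cap R)|\ge|I|\Big(1-\sum_{j>k}\big(\Delta_j(\theta)+2^{-j}\big)\Big).$$
Indeed, this bound holds for the union of the descendants of $R$ in each generation, and the projections of these compact sets decrease to $P_\theta(K\cap R)$. By (2.7), for $\sigma$ almost every $\theta$ the right side is positive once $k$ is large. In particular, $0<\mathcal H^1(K)<\infty$.

It remains to prove that $K$ is purely unrectifiable. Let $z\in K$. The rectangles of generation $k$ which meet $B(z,\delta_k/3)$ all belong to one row of one parent. Their bases lie in the intersection of a set $\delta_kA_l$ with an interval of length $3\delta_k$. By (2.8),
$$\mathcal H^1\big(K\cap B(z,\delta_k/3)\big)\le6\cdot2^{-k}\delta_k.$$
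Thus $K$ has lower density zero everywhere. A rectifiable set of finite length has density one at almost all of its points [M1, Theorem 16.2], so $K$ has no rectifiable subset of positive length. ∎

*Proof of Theorem 1.2.* We use the elementary fact that, for continuous functions $f,g$ on $\mathbb T$,
$$\int_If(\theta)g(M\theta)\,d\theta\longrightarrow\int_If\int_{\mathbb T}g\qquad(M\to\infty),\tag{2.9}$$
uniformly over intervals with $|I|\le1$.

For the existence statement we may assume $\epsilon\le1$. Put $\eta_k=2^{-k}\epsilon/10$ for $k\ge0$, and take $\Delta_k,G_k$ from Lemma 2.2 with $\eta=\eta_k$. We define probability measures $\sigma_k=f_k\,d\theta$ by
$$f_0=1,\qquad f_k(\theta)=c_kf_{k-1}(\theta)G_k(M_k\theta),$$
where $c_k$ is a normalising constant.

Set $r_0=\infty$. At step $k$, first choose $0<r_k<\min\{r_{k-1},2^{-k}\}$ so that $\log f_{k-1}$ oscillates by at most $\eta_k$ on intervals of length $2r_k$, and
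$$\varphi(r)\ge2\|f_{k-1}\|_\infty\|G_k\|_\infty\qquad(r\le r_k).\tag{2.10}$$
Then use (2.9) to choose $M_k$ so large that $c_k\le2$ and
$$\begin{aligned}
&|\sigma_k(I)-\sigma_{k-1}(I)|\le\eta_k&&\text{if }|I|\le1,\\
&e^{-\eta_k}\le\sigma_k(I)/\sigma_{k-1}(I)\le e^{\eta_k}&&\text{if }|I|\ge r_k,\\
&\textstyle\int\Delta_i(M_i\theta)\,d\sigma_k(\theta)<\eta_i&&\text{if }1\le i\le k.
\end{aligned}\tag{2.11}$$
For $i<k$, the last condition persists from the previous step. For $i=k$, it follows from $\int\Delta_kG_k<\eta_k$.

The distribution functions of $\sigma_k$ converge uniformly on $[0,1]$ to that of a non-atomic probability measure $\sigma$. We have $\int\Delta_i(M_i\theta)\,d\sigma\le\eta_i$ for all $i$, so $\sigma$ is exceptional by Lemma 2.4.

Let $I,I'$ be adjacent intervals of common length in $(r_{k+1},r_k]$. Since $G_k$ is $\eta_k$-balanced, the choice of $r_k$ gives
$$\sigma_k(I)\le e^{2\eta_k}\sigma_k(I').\tag{2.12}$$
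This is trivial for $k=0$. By (2.11), the measures $\sigma$ and $\sigma_k$ differ on each of these intervals by a factor of at most $\exp(\sum_{i>k}\eta_i)=e^{\eta_k}$. Thus $\sigma(I)\le e^{4\eta_k}\sigma(I')$. This proves (a), and that $\sigma$ is $\epsilon$-balanced. Also $\sigma(I)\le2\|f_k\|_\infty|I|$, so (b) follows from (2.10).

For the last statement, let $\epsilon>0$ be arbitrary, and let $\mathcal B$ be the space of $\epsilon$-balanced measures. Repeated bisection shows that these measures are uniformly small on short intervals. Hence $\mathcal B$ is weakly closed, and so compact and metrisable.

Let $U_\eta\subset\mathcal B$ consist of the measures for which some $\eta$-pattern has $\int\Delta\,d\sigma<\eta$. This set is open, and we claim that it is dense. By mollifying and then mixing with a little Lebesgue measure, every element of $\mathcal B$ can be approximated by a smooth positive density $f$ which is $\epsilon'$-balanced for some $\epsilon'<\epsilon$. Apply one step of the construction above to $f$, with a parameter $\eta'<\min\{\eta,(\epsilon-\epsilon')/2\}$. By (2.11) and (2.12), the resulting measure lies in $U_\eta$. By (2.9), it tends weakly to $f\,d\theta$ as $M\to\infty$.

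Thus $\bigcap_kU_{1/k}$ is residual. Its members are exceptional by Lemma 2.4. ∎

*Proof of Theorem 1.1.* Take $\sigma$ from Theorem 1.2, and the corresponding set $K$. Fix $s\in(0,1)$ and an integer $b$ with $b^{1-s}\ge12$. By (a), there is an interval $I_0\subset[0,1]$ such that, whenever an interval $I\subset I_0$ is divided into $b$ equal parts, each part has measure at most $2\sigma(I)/b$.

Identify $C_s$ with $\{0,1\}^{\mathbb N}$. Call the cylinders of length $n_i=\lfloor is\log_2b\rfloor$ the cylinders of *level $i$*. We assign random intervals to them, starting with $I_0$ at level $0$.

Suppose that a cylinder of level $i$ has been assigned the interval $I$. It has $k\le2b^s$ subcylinders of level $i+1$. Represent the $b$ parts $I'$ of $I$ by consecutive arcs of $\mathbb T$, of lengths $\sigma(I')/\sigma(I)$. Choose $U\in\mathbb T$ uniformly and independently of all other choices. Assign to the $j$th subcylinder the part whose arc contains $U+j/k$. Since $1/k\ge6/b$, the assigned parts are distinct and non-adjacent.

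This defines a random map $\Phi:C_s\to I_0$. If $\omega,\omega'$ are first separated at level $i+1$, then their distance in $C_s$ is comparable to $b^{-i}$, and
$$b^{-i-1}|I_0|\le|\Phi(\omega)-\Phi(\omega')|\le b^{-i}|I_0|.$$
So $\Phi$ is always bi-Lipschitz. For each fixed $\omega$, the point $\Phi(\omega)$ has law $\sigma|_{I_0}/\sigma(I_0)$, and hence lies in $\operatorname{Dir}(K)$ almost surely. By Fubini's theorem, some $\Phi$ maps $\mathcal H^s$ almost all of $C_s$ into $\operatorname{Dir}(K)$. Take $\Theta=\Phi(C_s)$. ∎

## 3. Proof of Theorem 1.8

Let $\Pi_e$ be the orthogonal projection onto $e^\perp$. For $f\in C_c^\infty(\mathbb R^d)$, write
$$Xf(x,e)=\int_{\mathbb R}f(x+re)\,dr=(\Pi_{e\sharp}f)(\Pi_ex).$$

**Lemma 3.1.** *Let $s,t$ be as in Theorem 1.8, and let $\nu$ be compactly supported with $I_t(\nu)<\infty$. Then*
$$\int\!\!\int_{S^{d-1}}|Xf(x,e)|\,de\,d\nu(x)\le C\Big(\int|\widehat f(\xi)|^2|\xi|^{s-d}\,d\xi\Big)^{1/2},$$
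*with $C$ independent of $f$.*

*Proof.* Let $n=d-1$ and $a=s-n\in[0,n)$. For $g\in C_c^\infty(\mathbb R^n)$ and a compactly supported measure $\lambda$ on $\mathbb R^n$, one has
$$\int|g|\,d\lambda\le C\Big(\int|\widehat g|^2|\xi|^a\,d\xi\Big)^{1/2}\Big(\int|\widehat\lambda|^2|\xi|^{-a}\,d\xi\Big)^{1/2}.\tag{3.1}$$
For $a=0$, this follows from the Cauchy–Schwarz inequality and Plancherel's theorem. For $a>0$, it is the trace inequality used in [O2]; compare [M2, Theorem 17.3]. To verify it, write $g=k*h$, where $k$ is the positive Riesz kernel with $\widehat k=|\xi|^{-a/2}$. Then $\int|g|\,d\lambda\le\|h\|_2\|k*\lambda\|_2$.

Apply (3.1) to $g=\Pi_{e\sharp}f$ and $\lambda=\Pi_{e\sharp}\nu$. Their Fourier transforms are the restrictions of $\widehat f$ and $\widehat\nu$ to $e^\perp$. Integrate in $e$, and use the Cauchy–Schwarz inequality together with
$$\int_{S^{d-1}}\int_{e^\perp}H(\xi)\,d\xi\,de=c_d\int_{\mathbb R^d}H(\xi)|\xi|^{-1}\,d\xi.$$
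Since $a-1=s-d$ and $-a-1=t-d$, the lemma follows from $\int|\widehat\nu|^2|\xi|^{t-d}\,d\xi=c_{d,t}I_t(\nu)$. ∎

*Proof of Theorem 1.8.* The set $\mathcal S(\mu)$ is Borel, because $x\mapsto\pi_{x\sharp}\mu$ is weakly continuous off $\operatorname{spt}\mu$, and the absolutely continuous measures form a Borel set.

Let $\mu_j=\mu*\psi_j$, where $(\psi_j)$ is a standard smooth, compactly supported approximate identity. By dominated convergence,
$$\int|\widehat{\mu_j}-\widehat\mu|^2|\xi|^{s-d}\,d\xi\to0.$$
Lemma 3.1 shows that $(X\mu_j)$ is a Cauchy sequence in $L^1(d\nu\,de)$. After passing to a subsequence, $X\mu_j(x,\cdot)$ converges in $L^1(S^{d-1})$ for $\nu$ almost every $x$.

Fix such a point $x\notin\operatorname{spt}\mu$. Let $\lambda_x$ be the image under $\pi_x$ of the measure $|x-y|^{1-d}\,d\mu(y)$, and let $\lambda_x^-$ be the antipodal image of $\lambda_x$. By integration in polar coordinates, the measures $X\mu_j(x,e)\,de$ converge weakly to $\lambda_x+\lambda_x^-$. This measure is therefore absolutely continuous. Since $\pi_{x\sharp}\mu\ll\lambda_x$, we conclude that $x\notin\mathcal S(\mu)$.

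Thus $\nu(\mathcal S(\mu))=0$. The dimension bound follows from Frostman's lemma. ∎
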